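\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\DREAM}{\textsf{DREAM}}

\title{Optimal-Order Acceleration with Momentum\\ under Arbitrary Bounded Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On smooth strongly convex objectives with condition number $\kappa$, first-order methods whose gradients are $\tau$ iterations old need $\Omega(\tau\sqrt\kappa\log(1/\varepsilon))$ iterations. G\"urb\"uzbalaban, Rafi, Aybat, and Bajwa recently showed that \DREAM, a momentum recurrence that never waits for a fresh gradient, meets this bound up to logarithmic terms. Their theorem needs a fixed and exactly known delay, holds above a condition-number threshold of order $\tau^8$, and has a prefactor of order $\tau^5\kappa^2$. We prove that their rate holds, endpoint included, for arbitrary delays bounded by $\tau$. The delays may vary over time and across the terms of a finite sum, and they need not be observed. The threshold drops to the absolute constant $2025$, and capping the momentum covers every smaller $\kappa$. The prefactor drops to $\sqrt{20\kappa}$, whose order we show to be exact. A new tuning raises the rate constant from $2/3$ to $0.81$. For smooth convex objectives, a single run with increasing momentum attains the optimal order $\tau^2LR^2/k^2$, with no logarithmic loss. The results extend to stochastic gradients and proximal terms. The proofs rest on an elementary inequality showing that a gradient evaluated too far ahead along the direction of motion causes no error.
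\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the smooth convex problem
\begin{equation}\label{eq:problem}
 f_*:=\min_{x\in\R^d}f(x),\qquad f=\sum_{i=1}^N f_i,
\end{equation}
where each $f_i$ is convex with an $L_i$-Lipschitz gradient and $L:=\sum_iL_i$. The case $N=1$ is that of a general $L$-smooth convex function. We fix a minimizer $x_*$ and let $R:=\norm{x_0-x_*}$ be its distance from the starting point. When $f$ is $\mu$-strongly convex, we put $\kappa:=L/\mu$.

With fresh gradients, Nesterov's method reaches accuracy $\varepsilon$ in $\cO(\sqrt\kappa\log(1/\varepsilon))$ iterations in the strongly convex case and in $\cO(\sqrt{LR^2/\varepsilon})$ iterations in the convex case~\cite{Nes18}. In asynchronous computation, gradients are out of date when they arrive. Arjevani, Shamir, and Srebro~\cite{ASS20} proved that a delay of $\tau$ iterations multiplies both complexities by $\tau+1$. These orders are attained by pausing after each step of Nesterov's method until its gradient returns. The harder question is whether they are attained by a \emph{non-idling} method, which advances a single trajectory at every iteration with whatever stale gradient it has.

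G\"urb\"uzbalaban, Rafi, Aybat, and Bajwa~\cite{GRAB26} studied this question for the delayed \emph{generalized momentum method} (GMM)
\begin{equation}\label{eq:gmm}
 y_k=x_k+\nu(x_k-x_{k-1}),\qquad
 x_{k+1}=x_k+\beta(x_k-x_{k-1})-\alpha g_k,
\end{equation}
with $g_k=\nabla f(y_{k-\tau})$. They showed that the heavy-ball choice $\nu=0$ and the Nesterov choice $\nu=\beta$ both lose acceleration. With $M:=2\tau+1$ and $q=\kappa^{-1/2}$, they then proposed the tuning
\begin{equation}\label{eq:dream}
 \alpha=\frac1{M^2L},\qquad \beta=1-\frac{2q}{M},\qquad \nu=M-\frac12,
\end{equation}
called \DREAM. Their main result~\cite[Theorems~4.1 and~6.1]{GRAB26} states that, for each $c\in(0,2/3)$ and a constant initial history,
\begin{equation}\label{eq:old}
 \norm{x_k-x_*}\le\cO_c(M^5\kappa^2)\Bigl(1-\frac{c}{M\sqrt\kappa}\Bigr)^kR
 \qquad\text{whenever}\qquad \kappa\ge\kappa_0(\tau,c),
\end{equation}
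where the certified threshold $\kappa_0$ has order $M^8$.

This result leaves three questions. Must the threshold and the prefactor grow with the delay? Does acceleration survive delays that are variable, heterogeneous, or only known through an upper bound? And can the logarithmic gaps to the lower bounds be closed? Variable and heterogeneous delays are posed as open problems in~\cite[Section~9]{GRAB26}. We answer all three questions.

\subsection{Main results and contributions}

We analyze the same recurrence~\eqref{eq:gmm}, but with the search direction
\begin{equation}\label{eq:oracle}
 g_k=\sum_{i=1}^N\nabla f_i\bigl(y_{k-\tau_{i,k}}\bigr),\qquad
 \tau_{i,k}\in\{0,1,\dots,\tau\}\ \text{arbitrary}.
\end{equation}
The method knows only the bound $\tau$. The model of~\cite{GRAB26} is the case $N=1$, $\tau_{1,k}\equiv\tau$.

\paragraph{Acceleration for all bounded delays and all condition numbers.}
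Theorem~\ref{thm:main} shows that the tuning~\eqref{eq:dream} with $q=\min\{\kappa^{-1/2},1/45\}$ satisfies
\[
 f(x_k)-f_*\le20\Bigl(1-\frac{4q}{3M}\Bigr)^k\bigl(f(x_0)-f_*\bigr),\qquad
 \norm{x_k-x_*}\le\sqrt{20\kappa}\,\Bigl(1-\frac{2q}{3M}\Bigr)^kR
\]
for every $\tau\ge1$, every $\kappa\ge1$, and all delays~\eqref{eq:oracle}. For $\kappa\ge2025$ this is \DREAM{} unchanged, and the bound is~\eqref{eq:old} at the endpoint $c=2/3$. Proposition~\ref{prop:sharp} shows that the prefactor $\sqrt{20\kappa}$ cannot be reduced below $\sqrt\kappa/17$.

\paragraph{A faster rate.}
Theorem~\ref{thm:fast} gives a different tuning of~\eqref{eq:gmm} that admits every rate constant $c$ below $c_\tau:=2/(\sqrt2+\sqrt{1+M^{-2}})$. We have $c_\tau>0.81$ for all $\tau\ge1$. The threshold and the prefactor are again independent of $\tau$.

\paragraph{Smooth convex objectives without logarithmic factors.}
Theorem~\ref{thm:convex} shows that the momentum schedule $\beta_k=1-3/(k+5M)$ gives $f(x_k)-f_*\le20M^2LR^2/k^2$ for all $k\ge1$. The proximal-point scheme of~\cite[Section~7]{GRAB26} reaches this order only up to logarithms and only at high accuracy. Combining our two schedules also matches the strongly convex lower bound up to a universal constant (Corollary~\ref{cor:match}).

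\paragraph{Stochastic gradients and proximal terms.}
With unbiased gradient noise of variance $\sigma^2$, the convex bound after $K$ steps becomes $20M^2LR^2/K^2+15\sigma R/\sqrt K$, so the delay does not enter the noise term (Theorem~\ref{thm:noise}). The deterministic rates also hold with a proximal term (Proposition~\ref{prop:prox}).

\paragraph{A direct proof technique.}
Suppose that a step goes from $w$ to $w'$ using a gradient evaluated at $y$. The usual descent lemma charges $\frac L2\norm{y-w'}^2$ for the mismatch. Lemma~\ref{lem:ahead} charges only for the distance from $y$ to the ray that continues the step beyond $w'$. If $\nu$ exceeds $\tau$ by a margin of order $\tau$, every stale query point lies on this ray up to second differences of the iterates, whatever its age. The recurrence dissipates exactly these second differences.

\subsection{Related work}

\paragraph{Accelerated methods with stale gradients.}
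The closest work is~\cite{GRAB26}. The tuning~\eqref{eq:dream} and the insight that $\nu$ must exceed $\tau$ are due to that paper, whose proof uses a Zames--Falb certificate for a time-invariant system. Fang, Huang, and Lin~\cite{FHL18} introduced momentum compensation, in which the query point predicts the iterate at which its gradient will be used. Their extrapolation depends on the realized delay, and their complexity is quadratic in $\tau$. Kluger, Attia, and Koren~\cite{KAK26} use compensated queries to obtain the optimal stochastic rate under a one-step delay. We share with these two papers the idea of absorbing the prediction error into a negative term of the energy estimate. Miller et al.~\cite{MJSI25} certify rates for switched algorithms, including time-varying delays, by numerical convex searches.

\paragraph{Asynchronous stochastic methods.}
Non-accelerated bounds with a delay-free noise term are known~\cite{ASS20,SK20,DRGL26}. Attia, Gaash, and Koren~\cite{AGK24} obtain the accelerated order $\tau^2/K^2+\sigma/\sqrt K$, and they need a bound only on a quantile of the delays. Their method holds its query point fixed while it collects a mini-batch, and it discards stale gradients. Thus the optimal orders were already known for methods that wait. Our contribution is to attain them with the non-idling recurrence~\eqref{eq:gmm}.

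\paragraph{Incremental aggregated gradients.}
The direction~\eqref{eq:oracle} is that of the incremental aggregated gradient method. A momentum variant was shown to converge linearly in~\cite{GOP17}. The best complexity we know of for this family under arbitrary bounded delays is $\cO(\tau\kappa\log(1/\varepsilon))$~\cite{VGO16,FJ23,ZHM26}. Theorem~\ref{thm:main} and Proposition~\ref{prop:prox} replace $\kappa$ by $\sqrt\kappa$.

\paragraph{Energy methods without delay.}
Evaluating the gradient at an extrapolated point is known to act as an implicit Hessian damping~\cite{ALP21}, and Lemma~\ref{lem:ahead} can be read as a discrete form of this effect. Our quadratic energies are modeled on those of the heavy-ball flow~\cite{ADR22} and the vanishing-damping flow~\cite{SBC16}. The ratio of damping to rate in Theorem~\ref{thm:fast} is that of~\cite{ADR22} and of the triple momentum method~\cite{VFL18}.

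\subsection{Organization}
Section~\ref{sec:prelim} fixes the model and recalls the lower bounds. Section~\ref{sec:main} states the strongly convex theorems and develops the tools, and Section~\ref{sec:proof} completes their proofs. Section~\ref{sec:complexity} discusses complexity and sharpness. Section~\ref{sec:convex} treats convex objectives, and Section~\ref{sec:ext} treats noise and proximal terms.

\subsection{Notation}
Norms are Euclidean, $\tau\ge1$ is an integer, and $M=2\tau+1\ge3$. The first and second differences of the iterates are
\[
 v_k:=x_k-x_{k-1},\qquad a_k:=v_{k+1}-v_k .
\]
The symbol $\cO(\cdot)$ without a subscript hides only universal constants.

\section{Preliminaries}\label{sec:prelim}

\subsection{The problem class and the algorithm}
Strong convexity, when assumed, is required of the sum $f$ only. A convex function $\varphi$ with an $L$-Lipschitz gradient satisfies~\cite[Theorem~2.1.5]{Nes18}
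\begin{equation}\label{eq:interp}
 \varphi(u)\ge\varphi(u')+\ip{\nabla\varphi(u')}{u-u'}
 +\frac1{2L}\norm{\nabla\varphi(u)-\nabla\varphi(u')}^2,\qquad u,u'\in\R^d.
\end{equation}
This is the only cited result used in our convergence proofs.

From now on, \emph{delayed GMM} means~\eqref{eq:gmm} with the direction~\eqref{eq:oracle}, run for $k\ge0$ from a history $x_{-\tau-1},\dots,x_0$. The history is \emph{constant} if all these points equal $x_0$. With $s:=1-\beta$, the update reads
\begin{equation}\label{eq:update}
 a_k+sv_k=-\alpha g_k .
\end{equation}
In all proofs we translate the problem so that $x_*=0$ and $f_*=0$.

\subsection{Lower bounds}
\begin{theorem}[{\cite[Theorem~4]{ASS20}}]\label{thm:lower}
Consider a method with $x_0=\dots=x_\tau=0$ and $x_{j+1}\in\operatorname{span}\{\nabla f(x_0),\dots,\nabla f(x_{j-\tau})\}$ for $j\ge\tau$. Let $\kappa>1$ and $k\ge\tau+1$, and let $d$ be large enough. There are an $L$-smooth, $\mu$-strongly convex quadratic and an $L$-smooth convex quadratic for which, respectively,
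\[
 f(x_k)-f_*\ge\frac{\mu R^2}4\exp\Bigl(-\frac{5k}{(\sqrt\kappa-1)(\tau+1)}\Bigr)
 \qquad\text{and}\qquad
 f(x_k)-f_*\ge\frac{(\tau+1)^2LR^2}{45k^2}.
\]
\end{theorem}
Because the instances are quadratic, the bounds also cover extrapolated query points, after a shift of the index by $\tau$~\cite[Lemma~2.3]{GRAB26}.

\section{Strongly convex smooth case: Acceleration with arbitrary bounded delays}\label{sec:main}

Our first theorem keeps the \DREAM{} tuning, apart from a cap on $q$.

\begin{theorem}[acceleration under arbitrary bounded delays]\label{thm:main}
Let $f$ in~\eqref{eq:problem} be $\mu$-strongly convex. Run delayed GMM with the parameters~\eqref{eq:dream} and $q=\min\{\kappa^{-1/2},1/45\}$ from a constant history. Then, for all delays $\tau_{i,k}\in\{0,\dots,\tau\}$ and all $k\ge0$,
\begin{align}
 f(x_k)-f_*&\le20\Bigl(1-\frac{4q}{3M}\Bigr)^k\bigl(f(x_0)-f_*\bigr),\label{eq:main-f}\\
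 \norm{x_k-x_*}&\le\sqrt{20\kappa}\,\Bigl(1-\frac{2q}{3M}\Bigr)^kR.\label{eq:main-x}
\end{align}
For an arbitrary history, \eqref{eq:main-x} holds with $\sqrt{20\kappa}\,R$ replaced by $11M^{3/2}\sqrt\kappa\,\Psi_0$, where $\Psi_0^2:=\sum_{j=-\tau-1}^0\norm{x_j-x_*}^2$.
\end{theorem}

The corresponding prefactor for arbitrary histories in~\cite[Theorem~6.1]{GRAB26} is $\cO_c(M^{11/2}\kappa^2)\Psi_0$. A longer extrapolation and a larger stepsize improve the rate itself.

\begin{theorem}[a faster tuning]\label{thm:fast}
Let $f$ in~\eqref{eq:problem} be $\mu$-strongly convex. Fix $\eta\in(0,1/5]$ and set
\[
 c_\tau=\frac{2}{\sqrt2+\sqrt{1+M^{-2}}},\qquad c=(1-2\eta)c_\tau,\qquad q=\min\{\kappa^{-1/2},\eta^2\}.
\]
Run delayed GMM from a constant history with
\[
 \alpha=\frac{2(1-\eta)c_\tau^2}{M^2L},\qquad \beta=1-\frac{3cq}{M},\qquad \nu=\tau+\sqrt{\tau^2+(\tau+1)^2}.
\]
Then, for all delays $\tau_{i,k}\in\{0,\dots,\tau\}$ and all $k\ge0$,
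\[
 f(x_k)-f_*\le\frac2\eta\Bigl(1-\frac{2cq}{M}\Bigr)^k\bigl(f(x_0)-f_*\bigr),\qquad
 \norm{x_k-x_*}\le\sqrt{\frac{2\kappa}\eta}\,\Bigl(1-\frac{cq}{M}\Bigr)^kR .
\]
\end{theorem}

The constant $c_\tau$ increases from $c_1=0.8102\ldots$ to the limit $2(\sqrt2-1)=0.8284\ldots$.

\subsection{Building blocks for the proofs of Theorems~\ref{thm:main} and~\ref{thm:fast}}

\paragraph{Standing parameters.}
Assume that $\nu\ge\tau+1$, and define
\begin{equation}\label{eq:standing}
 n:=\nu-\tau,\quad b:=\frac{n-1}2,\quad h:=\frac{n+1}2,\quad T:=\tau+h,\quad
 \Lambda:=\frac n4+\frac M2+\frac{M^2+1}{8n}.
\end{equation}
Thus $b\ge0$, $h=b+1$, and $b+h=n$. Since $n\Lambda=h^2+\sum_{j=1}^\tau(n+j)$, the weights
\[
 \pi_0:=\frac{h^2}{n\Lambda},\qquad \pi_j:=\frac{n+j}{n\Lambda}\quad(1\le j\le\tau)
\]
sum to one. We measure progress at the auxiliary points
\begin{equation}\label{eq:w}
 w_k:=x_k+bv_k=x_{k-1}+hv_k,\qquad\text{for which}\qquad w_{k+1}-w_k=v_k+ha_k .
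\end{equation}

\subsubsection{A look-ahead descent inequality}

\begin{lemma}[look-ahead inequality]\label{lem:ahead}
Let $\varphi$ be convex with an $L$-Lipschitz gradient, and suppose that $\varphi(y)=0$ and $\nabla\varphi(y)=0$. For all $w,w'\in\R^d$, $t\ge1$, and $0\le\lambda\le1/t$,
\[
 \varphi(w')-(1-\lambda)\varphi(w)\le\frac{L\,\norm{w+t(w'-w)-y}^2}{(2t-1)(2-\lambda t)} .
\]
\end{lemma}

\begin{proof}
Put $p=\nabla\varphi(w)$, $p'=\nabla\varphi(w')$, $e=w+t(w'-w)-y$, and $\gamma=1-\lambda t\in[0,1]$. Inequality~\eqref{eq:interp} for the pairs $(w,w')$, $(y,w')$, and $(w,y)$ gives
\begin{align*}
 \varphi(w')-\varphi(w)&\le\ip{p'}{w'-w}-\tfrac1{2L}\norm{p-p'}^2,\\
 \varphi(w')&\le\ip{p'}{w'-y}-\tfrac1{2L}\norm{p'}^2,\\
 -\varphi(w)&\le-\tfrac1{2L}\norm p^2 .
\end{align*}
Adding these with weights $t-1$, $1$, and $\gamma$ yields
\[
 t\bigl[\varphi(w')-(1-\lambda)\varphi(w)\bigr]
 \le\ip{p'}{e}-\frac1{2L}\Bigl[\norm{p'}^2+(t-1)\norm{p-p'}^2+\gamma\norm p^2\Bigr].
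\]
Minimizing over $p$ shows that $(t-1)\norm{p-p'}^2+\norm p^2\ge\frac{t-1}t\norm{p'}^2$. As $0\le\gamma\le1$, the last bracket is therefore at least $\frac{t+\gamma(t-1)}t\norm{p'}^2$. Let $C:=(2t-1)(1+\gamma)$. Then $t+\gamma(t-1)=\frac C2+\frac{1-\gamma}2\ge\frac C2$. Hence the right-hand side is at most
\[
 \ip{p'}{e}-\frac{C}{4Lt}\norm{p'}^2\le\frac{Lt}{C}\norm e^2 .
\]
Divide by $t$ and use $1+\gamma=2-\lambda t$.
\end{proof}

\subsubsection{The error caused by stale gradients}

The stale gradients define an affine minorant of $f$ with slope $g_k$. We denote its gap to $f$ by
\begin{equation}\label{eq:gap}
 G_k:=\sum_{i=1}^NG_{i,k},\qquad
 G_{i,k}(x):=f_i(x)-f_i(y_{k-\tau_{i,k}})-\ip{\nabla f_i(y_{k-\tau_{i,k}})}{x-y_{k-\tau_{i,k}}}\ge0 .
\end{equation}
Since $f-G_k$ is affine and $f(0)=0$, every real $\theta$ satisfies
\begin{equation}\label{eq:affine}
 f(w_{k+1})-(1-\theta)f(w_k)=\ip{g_k}{w_{k+1}-(1-\theta)w_k}+D_k(\theta)-\theta G_k(0),
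\end{equation}
where
\[
 D_k(\lambda):=G_k(w_{k+1})-(1-\lambda)G_k(w_k).
\]
Note that $D_k(\lambda)$ is nondecreasing in $\lambda$. The next lemma bounds it by second differences alone. It holds for any sequence $(x_k)$, because its proof does not use~\eqref{eq:update}.

\begin{lemma}[staleness bound]\label{lem:stale}
For all delays $\tau_{i,k}\in\{0,\dots,\tau\}$ and $0\le\lambda\le1/T$,
\[
 D_k(\lambda)\le\frac{Ln\Lambda^2}{2-\lambda T}\sum_{j=0}^\tau\pi_j\norm{a_{k-j}}^2 .
\]
\end{lemma}

\begin{proof}
For $r\in\{0,\dots,\tau\}$ let $t_r:=T-r=\nu-r-b$, so that $1\le h\le t_r\le T$. Define the linear map
\begin{equation}\label{eq:er}
 e_r(z_0,\dots,z_\tau):=ht_rz_0+\sum_{j=1}^r(t_r+b+j)z_j .
\end{equation}
From $v_{k-r}=v_k-\sum_{j=1}^ra_{k-j}$ and $x_{k-r}=x_k-rv_k+\sum_{j=1}^r(r-j)a_{k-j}$ we get
\[
 y_{k-r}=x_k+(\nu-r)v_k-\sum_{j=1}^r(\nu-r+j)a_{k-j}.
\]
Together with~\eqref{eq:w}, this gives
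\[
 w_k+t_r(w_{k+1}-w_k)-y_{k-r}=e_r(a_k,\dots,a_{k-\tau}).
\]
The velocity $v_k$ has cancelled. Apply Lemma~\ref{lem:ahead} to each $G_{i,k}$, with constant $L_i$ and $t=t_{\tau_{i,k}}$, and sum over $i$:
\begin{equation}\label{eq:stale1}
 D_k(\lambda)\le\frac1{2-\lambda T}\sum_{i=1}^NL_i\,
 \frac{\norm{e_{\tau_{i,k}}(a_k,\dots,a_{k-\tau})}^2}{2t_{\tau_{i,k}}-1}.
\end{equation}

Let $S_r=ht_r+\sum_{l=0}^{r-1}(\nu-l)$ be the sum of the coefficients in~\eqref{eq:er}. Then $S_r-S_{r-1}=t_r>0$, so $S_r\le S_\tau=n\Lambda$. The functions $t\mapsto ht/(2t-1)$ and $t\mapsto(t+b+j)/(2t-1)$ decrease on $[1,\infty)$. At $t=h$ they equal $\Lambda\pi_0$ and $\Lambda\pi_j$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:stale2}
 \frac{\norm{e_r(z_0,\dots,z_\tau)}^2}{2t_r-1}
 \le S_r\,\frac{ht_r\norm{z_0}^2+\sum_{j=1}^r(t_r+b+j)\norm{z_j}^2}{2t_r-1}
 \le n\Lambda^2\sum_{j=0}^\tau\pi_j\norm{z_j}^2 .
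\end{equation}
Insert~\eqref{eq:stale2} into~\eqref{eq:stale1} and use $\sum_iL_i=L$.
\end{proof}

For $\beta,\theta\in(0,1)$ and $0\le\lambda\le1/T$ we have $\beta(1-\theta)^\tau(1-\lambda T/2)\ge\beta-\tau\theta-\lambda T/2$. Consequently,
\begin{equation}\label{eq:absorb}
 \alpha L\Lambda^2\le\beta-\tau\theta-\frac{\lambda T}2
 \qquad\Longrightarrow\qquad
 \frac{\alpha Ln\Lambda^2}{2-\lambda T}\le(1-\theta)^\tau\,\frac{n\beta}2 .
\end{equation}

\subsubsection{Two summation estimates}

Part~(a) below is a sequence estimate of a type that is standard in asynchronous optimization; compare~\cite{FJ23}. Part~(b) passes from $w_k$ back to $x_k$.

\begin{lemma}[summation and averaging]\label{lem:sum}
Let $0\le\theta_k\le\theta<1$, and let $A_k>0$ satisfy $A_k=(1-\theta_k)A_{k+1}$ for $k\ge0$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item Suppose that $u_k\ge0$ for $k\ge-\tau$ and that
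\[
 V_{k+1}\le(1-\theta_k)V_k-u_k+(1-\theta)^\tau\sum_{j=0}^\tau\pi_ju_{k-j}+\delta,\qquad k\ge0 .
\]
Then $A_KV_K\le A_0\bigl(V_0+\sum_{j=1}^\tau u_{-j}\bigr)+\delta\sum_{k=1}^KA_k$ for all $K\ge0$.
\item Suppose that $h\theta<1$, that $(U_k)$ is nondecreasing, that $A_0f(x_0)\le U_0$, and that $A_kf(w_k)\le U_k$ for $k\ge1$. Then $A_kf(x_k)\le U_k/(1-h\theta)$ for all $k\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Multiply by $A_{k+1}$ and sum over $0\le k<K$. The delayed sums give $u_l$ a coefficient of at most $\sum_j\pi_j(1-\theta)^\tau A_{l+j+1}$, the sum being over $0\le j\le\tau$ with $l+j\ge0$. For $l\ge0$ this is at most $A_{l+1}$, so it is cancelled by $-A_{l+1}u_l$. For $l<0$ it is at most $A_0$.

(b) We have $hx_k=w_k+bx_{k-1}$, so $hf(x_k)\le f(w_k)+bf(x_{k-1})$ by convexity. From $h\theta<1$ we get $b\le h(1-\theta)$, and hence $b/(1-\theta)\le b+h\theta$. By induction,
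\[
 hA_kf(x_k)\le U_k+\frac b{1-\theta}\cdot\frac{U_k}{1-h\theta}
 \le\frac{(1-h\theta)+(b+h\theta)}{1-h\theta}\,U_k=\frac{hU_k}{1-h\theta}.\qedhere
\]
\end{proof}

\section{Proving Theorems~\ref{thm:main} and~\ref{thm:fast}}\label{sec:proof}

We reduce linear convergence to three scalar conditions on the parameters, and then check them for the two tunings.

\subsection{A convergence rate lemma}

\begin{lemma}[convergence rate lemma]\label{lem:rate}
Let $f$ be $\mu$-strongly convex. Let $\alpha>0$, $\nu\ge\tau+1$, and $\beta,\theta,\eta\in(0,1)$, and put $s=1-\beta$ and $m=(1-\eta)\alpha\mu$. Assume:
\begin{itemize}[leftmargin=3.2em]
\item[\textbf{\textup{(H1)}}] \emph{Damping:} $s\ge\frac32\theta$.
\item[\textbf{\textup{(H2)}}] \emph{Curvature:} $m(1-h\theta)\ge\theta(s-\theta)$.
\item[\textbf{\textup{(H3)}}] \emph{Stepsize:} $\theta T\le\eta$ and $\alpha L\Lambda^2\le\beta-\tau\theta-\theta T/(2\eta)$.
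\end{itemize}
Define $V_k:=\alpha f(w_k)+Q(x_{k-1},v_k)$, where
\[
 Q(u,v):=\frac P2\norm v^2+\theta\ip uv+\frac H2\norm u^2,\qquad
 P:=1+b\theta+hs,\qquad H:=\frac{\theta(s-\theta+mb)}{1-\theta}.
\]
Then $h\theta<1$ and, for all delays bounded by $\tau$, delayed GMM satisfies
\begin{equation}\label{eq:rate}
 f(x_k)\le\frac{(1-\theta)^k}{1-h\theta}
 \max\Bigl\{f(x_0),\ \frac1{\eta\alpha}\Bigl(V_0+\frac n2\sum_{j=1}^\tau\norm{a_{-j}}^2\Bigr)\Bigr\}.
\end{equation}
For a constant history, the maximum is at most $\frac{2-\eta}\eta f(x_0)$.
\end{lemma}

\subsection{Proof of the convergence rate lemma}

By (H1), the right-hand side of (H2) is positive, so $h\theta<1$. Hypothesis (H2) rearranges to $H\le m$, and (H1) gives $H\ge\theta^2/2$. Put $\lambda:=\theta/\eta$, so that $\lambda\le1/T$ by (H3).

\smallskip
\emph{Step 1: Use of strong convexity.}
The function $G_k$ is nonnegative and $\mu$-strongly convex. Hence
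\[
 0\le G_k\bigl((1-\eta)w_k\bigr)\le(1-\eta)G_k(w_k)+\eta G_k(0)-\tfrac\mu2\eta(1-\eta)\norm{w_k}^2 .
\]
Add $\lambda$ times the right-hand side to the right-hand side of~\eqref{eq:affine}. This removes $G_k(0)$ and turns $D_k(\theta)$ into $D_k(\lambda)$. Multiplying by $\alpha$ and using~\eqref{eq:update} and~\eqref{eq:w}, we obtain
\begin{equation}\label{eq:step1}
 \alpha f(w_{k+1})-(1-\theta)\alpha f(w_k)\le-Z_k+\alpha D_k(\lambda),
\end{equation}
where, writing $(x,v,a)$ for $(x_k,v_k,a_k)$,
\[
 Z_k:=\ip{a+sv}{\theta x+(1+b\theta)v+ha}+\frac{\theta m}2\norm{x+bv}^2 .
\]

\emph{Step 2: Dissipation inequality.}
We claim that
\begin{equation}\label{eq:identity}
 Z_k=Q(x,v+a)-(1-\theta)Q(x-v,v)+\frac{2h-P}2\norm a^2+\frac J2\norm v^2+\frac{\theta(m-H)}2\norm x^2,
\end{equation}
with $J:=2s-3\theta+\theta^2+b\theta(s-\theta)+\theta mbh$. Indeed, on both sides the coefficients of $\norm a^2$, $\ip ax$, $\ip av$, and $\norm x^2$ are $h$, $\theta$, $P$, and $\theta m/2$. The coefficients of $\ip xv$ and of $\frac12\norm v^2$ agree because
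\begin{align*}
 \theta(s+mb)&=\theta^2+(1-\theta)H,\\
 2s(1+b\theta)+\theta mb^2&=\theta P+2\theta(1-\theta)-(1-\theta)H+J .
\end{align*}
By (H1), we have $J\ge0$ and $P\le1+ns$, so that $2h-P\ge n\beta$. Also $H\le m$. Combining~\eqref{eq:step1} and~\eqref{eq:identity} gives
\begin{equation}\label{eq:onestep}
 V_{k+1}\le(1-\theta)V_k-\frac{n\beta}2\norm{a_k}^2+\alpha D_k(\lambda).
\end{equation}

\emph{Step 3: Lower bound on the energy.}
Let $z=\frac12(x_{k-1}+w_k)=x_{k-1}+\frac h2v_k$. We have $P-h\theta\ge1$, $m\ge H\ge\theta^2/2$, and $\norm{x_{k-1}}^2+\norm{w_k}^2\ge2\norm z^2$. Therefore
\[
 2Q(x_{k-1},v_k)+m\norm{w_k}^2\ge(P-h\theta)\norm{v_k}^2+2\theta\ip z{v_k}+2H\norm z^2\ge\norm{v_k+\theta z}^2\ge0 .
\]
Since $f(w_k)\ge\frac\mu2\norm{w_k}^2$, it follows that
\begin{equation}\label{eq:coercive}
 V_k\ge\alpha f(w_k)-\tfrac m2\norm{w_k}^2\ge\eta\alpha f(w_k).
\end{equation}

\emph{Step 4: Summation.}
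By~\eqref{eq:onestep}, Lemma~\ref{lem:stale}, (H3), and~\eqref{eq:absorb}, Lemma~\ref{lem:sum}(a) applies with $A_k=(1-\theta)^{-k}$, $u_k=\frac{n\beta}2\norm{a_k}^2$, and $\delta=0$. Together with~\eqref{eq:coercive} and Lemma~\ref{lem:sum}(b), this proves~\eqref{eq:rate}. For a constant history, $v_0=0$ and $a_{-j}=0$ for $1\le j\le\tau$, and
\[
 V_0=\alpha f(x_0)+\tfrac H2\norm{x_0}^2\le(2-\eta)\alpha f(x_0).
\]
This completes the proof.\qed

\subsection{Verification of the hypotheses}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\nu=M-\frac12$ and $M\ge3$, the quantities in~\eqref{eq:standing} are
\begin{equation}\label{eq:values}
 n=\frac M2,\qquad h=\frac{M+2}4\le\frac{5M}{12},\qquad T=\frac{3M}4,\qquad
 \Lambda=\frac{7M}8+\frac1{4M}\le\frac{65M}{72}.
\end{equation}
Take $\theta=4q/(3M)$ and $\eta=1/10$. Then (H1) holds with equality. Next, $h\theta\le5q/9\le1/81$ and $\alpha\mu\ge q^2/M^2$, so
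\[
 m(1-h\theta)\ge\frac9{10}\cdot\frac{80}{81}\cdot\frac{q^2}{M^2}=\frac{8q^2}{9M^2}=\theta(s-\theta),
\]
which is (H2). Finally, $\theta T=q\le\eta$ and $s+\tau\theta=\frac{(2M+4)q}{3M}\le\frac{10q}9$. Hence
\begin{equation}\label{eq:slack1}
 \beta-\tau\theta-\frac{\theta T}{2\eta}\ge1-\frac{55q}9\ge\frac{70}{81}.
\end{equation}
As $\alpha L\Lambda^2\le(65/72)^2<0.816<70/81$, (H3) holds. For a constant history, the prefactor in Lemma~\ref{lem:rate} is at most $19\cdot\frac{81}{80}<20$. This proves~\eqref{eq:main-f}. Then~\eqref{eq:main-x} follows from $\frac\mu2\norm x^2\le f(x)\le\frac L2\norm x^2$ and $\sqrt{1-\theta}\le1-\theta/2$.

For an arbitrary history we have $\norm{w_0}\le n\Psi_0$, $\norm{v_0}^2\le2\Psi_0^2$, and $\sum_{j=1}^\tau\norm{a_{-j}}^2\le16\Psi_0^2$. Since $P\le1+q$ and $H\le m\le1/9$,
\[
 V_0\le\Bigl(\frac18+P+\sqrt2\,\theta+\frac H2\Bigr)\Psi_0^2\le2\Psi_0^2 .
\]
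The maximum in~\eqref{eq:rate} is thus at most $10M^2L(2+4M)\Psi_0^2\le50M^3L\Psi_0^2$. Therefore $\norm{x_k}^2\le102M^3\kappa(1-\theta)^k\Psi_0^2$, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
Here $n^2=(M^2+1)/2$, the value that minimizes $\Lambda$. Consequently
\[
 \Lambda=T=\frac{M+n}2,\qquad c_\tau=\frac M{\sqrt2\,\Lambda},\qquad \alpha L\Lambda^2=1-\eta .
\]
Take $\theta=2cq/M=\sqrt2(1-2\eta)q/\Lambda$. Then (H1) holds with equality, and $h\theta\le\theta T\le\sqrt2\eta^2\le\eta/2$. Since $1-2\eta\le(1-\eta)^2$,
\[
 m(1-h\theta)\ge\frac{(1-\eta)^3q^2}{\Lambda^2}\ge\frac{(1-2\eta)^2q^2}{\Lambda^2}=\frac{\theta^2}2=\theta(s-\theta),
\]
which is (H2). Because $n>2$, we have $s+\tau\theta=(\tau+\frac32)\theta\le\theta T$. For $\eta\le1/5$ this gives
\[
 s+\tau\theta+\frac{\theta T}{2\eta}\le\sqrt2\eta^2+\frac\eta{\sqrt2}\le\eta,
\]
which is (H3). The prefactor in Lemma~\ref{lem:rate} is at most $\frac{2-\eta}{\eta(1-\eta/2)}=\frac2\eta$. The distance bound follows as before.
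\end{proof}

\section{Iteration complexity and sharpness of the prefactor}\label{sec:complexity}

\begin{corollary}[iteration complexity]\label{cor:complexity}
Under the assumptions of Theorem~\ref{thm:main}, with a constant history, $f(x_k)-f_*\le\varepsilon$ whenever
\[
 k\ge\frac{3M}4\max\{\sqrt\kappa,45\}\,\log\frac{20(f(x_0)-f_*)}\varepsilon .
\]
\end{corollary}
\begin{proof}
Use $1-u\le e^{-u}$ in~\eqref{eq:main-f}.
\end{proof}

The factor $\sqrt\kappa$ in~\eqref{eq:main-x} reflects a real overshoot of the method, already under a fixed delay.

\begin{proposition}[the prefactor has order $\sqrt\kappa$]\label{prop:sharp}
Let $\tau\ge1$ and $\kappa\ge2025$. There is an $L$-smooth, $\mu$-strongly convex function on $\R$ for which \DREAM, with fixed delay $\tau$ and a constant history with $R=1$, satisfies $\sup_k|x_k-x_*|\ge\sqrt\kappa/17$.
\end{proposition}

\begin{proof}
Let $f(x)=\frac L2x^2$ for $x\ge0$ and $f(x)=\frac\mu2x^2$ for $x\le0$. Take $x_0=1$, and put $q=\kappa^{-1/2}$ and $X=\sup_k|x_k|$. We have $g_j\ge\mu y_{j-\tau}$ for all $j$. For $0\le j\le\tau$ we have $y_{j-\tau}=1$, and so $g_j=\mu y_{j-\tau}+L-\mu$. Telescoping gives $\sum_{j=0}^{k-1}y_{j-\tau}\ge-(k+2\nu)X$. Summing~\eqref{eq:update} therefore yields, for $k\ge\tau+1$,
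\[
 v_k=-s(x_{k-1}-x_{-1})-\alpha\sum_{j=0}^{k-1}g_j
 \le\frac{4q}MX+\frac{q^2}{M^2}(k+2\nu)X-\frac{1-q^2}{2M}.
\]
Let $K=\lceil M/q\rceil$. For $\tau+1\le k\le\tau+K$ we have $k+2\nu\le M/q+3M\le2M/q$. The average of these $K$ velocities is $(x_{\tau+K}-x_\tau)/K\ge-2qX/M$. Hence $-2qX\le6qX-\frac12(1-q^2)$, and $X\ge(1-q^2)/(16q)\ge\sqrt\kappa/17$.
\end{proof}

\begin{remark}[the cap on $q$]
Theorem~\ref{thm:main} is false if $q=\kappa^{-1/2}$ is used for all $\kappa$. For $\tau=\kappa=q=1$ and a fixed delay, the recurrence is linear with characteristic polynomial $z(z-1)(z-\frac13)+\frac{7z-5}{18}$. Its values at $7/9$ and $1$ are $-38/729$ and $1/9$. It therefore has a root larger than $7/9=1-2q/(3M)$. We have not optimized the value $1/45$.
\end{remark}

\section{Acceleration under bounded delays for smooth convex objectives}\label{sec:convex}

Lemma~\ref{lem:stale} does not involve the momentum coefficient, so $\beta$ may vary with $k$.

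\begin{theorem}[optimal-order rate for smooth convex objectives]\label{thm:convex}
Let $f$ be as in~\eqref{eq:problem}. Run delayed GMM from a constant history with
\[
 0<\alpha\le\frac1{2M^2L},\qquad \beta_k=1-\frac3{k+5M},\qquad \nu=M-\frac12 .
\]
Then $f(x_k)-f_*\le10R^2/(\alpha k^2)$ for all delays bounded by $\tau$ and all $k\ge1$. For the largest admissible stepsize, this reads
\[
 f(x_k)-f_*\le\frac{20M^2LR^2}{k^2}.
\]
\end{theorem}

\begin{proof}
Put
\[
 p_k=k+5M,\quad A_k=p_k(p_k-1),\quad \theta_k=\frac2{p_k+1},\quad B_k=(p_k-1)(p_k-1+n)+3hp_k .
\]
Then $A_k=(1-\theta_k)A_{k+1}$. Set $\theta=\lambda=2/(5M)$, so that $\theta_k\le\theta$ and $\lambda T=3/10$. Define $V_k:=\alpha f(w_k)+Q_k(x_{k-1},v_k)$, where
\[
 A_kQ_k(u,v):=\frac{B_k}2\norm v^2+2(p_k-1)\ip uv+2\norm u^2\ge\frac12\norm{2u+(p_k-1)v}^2 .
\]
In particular, $V_k\ge\alpha f(w_k)$.

Write $(x,v,a,p)$ for $(x_k,v_k,a_k,p_k)$. Use~\eqref{eq:affine} with $\theta_k$, together with $G_k(0)\ge0$, $D_k(\theta_k)\le D_k(\lambda)$, and $a+3v/p=-\alpha g_k$. This gives
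\[
 \alpha f(w_{k+1})-(1-\theta_k)\alpha f(w_k)\le-Z_k+\alpha D_k(\lambda),
\]
where now
\begin{align*}
 A_{k+1}Z_k&:=\ip{pa+3v}{2x+(p+n)v+h(p+1)a}\\
 &=A_{k+1}Q_{k+1}(x,v+a)-A_kQ_k(x-v,v)+\frac{2hA_{k+1}-B_{k+1}}2\norm a^2+\frac{7b+11}2\norm v^2 .
\end{align*}
To check the second equality, use $B_{k+1}-B_k=2p-1+n+3h$. On both sides the coefficients of $\norm a^2$, $\ip ax$, $\ip av$, $\ip xv$, $\norm v^2$, and $\norm x^2$ are then $hA_{k+1}$, $2p$, $B_{k+1}$, $6$, $3(p+n)$, and $0$. Moreover, since $\theta_k\le1-\beta_k\le1-\beta_0$,
\begin{equation}\label{eq:B}
 B_{k+1}/A_{k+1}=1+b\theta_k+h(1-\beta_k)\le1+n(1-\beta_0).
\end{equation}
Therefore
\begin{equation}\label{eq:onestep-cvx}
 V_{k+1}\le(1-\theta_k)V_k-\frac{n\beta_0}2\norm{a_k}^2+\alpha D_k(\lambda).
\end{equation}

By~\eqref{eq:values}, we have $h\theta\le1/6$ and $\alpha L\Lambda^2<0.408$, while
\begin{equation}\label{eq:slack2}
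 \beta_0-\tau\theta-\frac{\lambda T}2=1-\frac{7M+8}{20M}\ge\frac{31}{60}.
\end{equation}
Thus Lemma~\ref{lem:stale} and~\eqref{eq:absorb} allow us to apply Lemma~\ref{lem:sum}(a) with $u_k=\frac{n\beta_0}2\norm{a_k}^2$ and $\delta=0$. Using $f(x_0)\le LR^2/2$ in the last step, we get
\begin{equation}\label{eq:cvx-bound}
 A_kf(w_k)\le\frac{A_0V_0}\alpha\le25M^2f(x_0)+\frac{2R^2}\alpha\le\frac{33R^2}{4\alpha}.
\end{equation}
Lemma~\ref{lem:sum}(b) transfers this to $x_k$ at the cost of a factor $6/5$. Finally, $\frac65\cdot\frac{33}4<10$ and $A_k\ge k^2$.
\end{proof}

This matches the convex bound of Theorem~\ref{thm:lower} up to a universal constant. The strongly convex lower bound is expressed through $\mu R^2$, whereas Corollary~\ref{cor:complexity} involves the larger quantity $f(x_0)-f_*$. One restart removes the difference.

\begin{corollary}[matching the strongly convex lower bound]\label{cor:match}
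Let $f$ be $\mu$-strongly convex and let $0<\varepsilon\le\mu R^2/8$. Run the method of Theorem~\ref{thm:convex} with $\alpha=1/(2M^2L)$ for $\lceil5M\sqrt\kappa\rceil$ steps, and start the method of Theorem~\ref{thm:main} from its output. Accuracy $\varepsilon$ is reached within
\[
 \cO\Bigl(M\sqrt\kappa\,\log\frac{\mu R^2}\varepsilon\Bigr)
\]
time steps, including the wait for the first gradient of each phase. For $\kappa\ge2$, this is the order required by Theorem~\ref{thm:lower}.
\end{corollary}
\begin{proof}
The first phase ends with error at most $\mu R^2$. Apply Corollary~\ref{cor:complexity} to the second phase. Each of the two waits lasts at most $\tau+1$ steps.
\end{proof}

\section{Stochastic gradients and proximal terms}\label{sec:ext}

\subsection{Stochastic gradients}
Suppose that the update uses $g_k+\xi_k$ in place of $g_k$, where
\begin{equation}\label{eq:noise}
 \E[\xi_k\mid\xi_0,\dots,\xi_{k-1}]=0,\qquad \E\norm{\xi_k}^2\le\sigma^2,
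\end{equation}
and suppose that the delays are fixed in advance. For $N=1$, this covers workers that each return a gradient computed from a fresh sample.

\begin{theorem}[delay-free noise terms]\label{thm:noise}
Assume~\eqref{eq:noise}, a constant history, $\nu=M-\frac12$, and $0<\alpha\le1/(2M^2L)$. Let $K\ge1$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item If $\beta_k=1-3/(k+5M)$, then $\E f(x_K)-f_*\le10R^2/(\alpha K^2)+5\alpha\sigma^2K$. The choice $\alpha=\min\{1/(2M^2L),\,R/(\sigma K^{3/2})\}$ gives
\[
 \E f(x_K)-f_*\le\frac{20M^2LR^2}{K^2}+\frac{15\sigma R}{\sqrt K}.
\]
\item If $f$ is $\mu$-strongly convex, $M\sqrt{\alpha\mu}\le1/45$, and $\beta=1-2\sqrt{\alpha\mu}$, then
\[
 \E f(x_K)-f_*\le20\Bigl(1-\frac43\sqrt{\alpha\mu}\Bigr)^K\bigl(f(x_0)-f_*\bigr)+31\sigma^2\sqrt{\alpha/\mu}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
In case~(a), use the notation of the proof of Theorem~\ref{thm:convex}, with $\beta:=\beta_0$. In case~(b), use that of Lemma~\ref{lem:rate}, with $q=M\sqrt{\alpha\mu}$, $\theta_k=\theta=4q/(3M)$, and $\eta=1/10$. Then (H1)--(H3) and~\eqref{eq:slack1} hold exactly as in the proof of Theorem~\ref{thm:main}. All iterates have finite second moments, since the gradients are Lipschitz.

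\emph{Step 1: Removing the current noise.}
Let bars denote the quantities obtained by replacing $x_{k+1}$ with $x_{k+1}+\alpha\xi_k$ while keeping the earlier iterates. They are determined by $\xi_0,\dots,\xi_{k-1}$, and $\bar a_k=a_k+\alpha\xi_k$. For $j<0$ put $\bar a_j=\xi_j=0$. The barred step is noise-free, so~\eqref{eq:onestep} or~\eqref{eq:onestep-cvx} applies to it.

For fixed $x_k$, the energy $V_{k+1}$ is a function of $v_{k+1}$. Its gradient is Lipschitz with constant at most $\alpha Lh^2+1+n(1-\beta)\le2$, by~\eqref{eq:B} or by $P\le1+ns$. Hence~\eqref{eq:noise} gives $\E V_{k+1}\le\E\bar V_{k+1}+\alpha^2\sigma^2$, and
\[
 \E V_{k+1}\le(1-\theta_k)\E V_k-\frac{n\beta}2\E\norm{\bar a_k}^2+\alpha\E\bar D_k(\lambda)+\alpha^2\sigma^2 .
\]

\emph{Step 2: Past noise in the staleness bound.}
We bound $\bar D_k(\lambda)$ by~\eqref{eq:stale1}. By linearity,
\[
 e_r(\bar a_k,a_{k-1},\dots,a_{k-\tau})=e_r(\bar a_k,\dots,\bar a_{k-\tau})-\alpha\sum_{j=1}^r(\nu-r+j)\xi_{k-j}.
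\]
The $\xi_j$ are uncorrelated, so the last term has second moment at most $\alpha^2\tau M^2\sigma^2$. Now use $\norm{z+z'}^2\le\frac54\norm z^2+5\norm{z'}^2$, inequality~\eqref{eq:stale2}, and $(2t_r-1)(2-\lambda T)\ge n\ge\tau$. This yields
\[
 \alpha\E\bar D_k(\lambda)\le\frac54\cdot\frac{\alpha Ln\Lambda^2}{2-\lambda T}\sum_{j=0}^\tau\pi_j\E\norm{\bar a_{k-j}}^2+5\alpha LM^2\cdot\alpha^2\sigma^2,
\]
and $5\alpha LM^2\le5/2$.

\emph{Step 3: Summation.}
We have $\frac54\alpha L\Lambda^2<0.51$, which is below the bounds in~\eqref{eq:slack1} and~\eqref{eq:slack2}. So~\eqref{eq:absorb} applies with $\frac54\alpha$ in place of $\alpha$. Lemma~\ref{lem:sum}(a), with $u_k=\frac{n\beta}2\E\norm{\bar a_k}^2$ and $\delta=4\alpha^2\sigma^2$, gives
\[
 A_k\E V_k\le A_0V_0+4\alpha^2\sigma^2\sum_{l=1}^kA_l .
\]
The sum is at most $kA_k$ in case~(a) and at most $A_k/\theta$ in case~(b). By~\eqref{eq:cvx-bound} and~\eqref{eq:coercive}, respectively, $A_k\E f(w_k)\le U_k$ with
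\[
 U_k=\frac{33R^2}{4\alpha}+4\alpha\sigma^2kA_k
 \qquad\text{and}\qquad
 U_k=19f(x_0)+30\sigma^2\sqrt{\alpha/\mu}\,A_k .
\]
Both sequences are nondecreasing. The induction in Lemma~\ref{lem:sum}(b) holds equally for expectations. It contributes the factors $6/5$ and $81/80$, which gives the claims.
\end{proof}

\subsection{Proximal terms}
Let $F=f+\psi$, where $\psi$ is proper, closed, and convex. In this subsection $x_*$ is a minimizer of $F$, and $F_*=F(x_*)$. Keep $y_k$ and $g_k$ as before, and replace the update of $x_k$ by
\begin{equation}\label{eq:prox}
 w_{k+1}=\operatorname{prox}_{h\alpha\psi}\bigl(x_k+h(\beta_kv_k-\alpha g_k)\bigr),\qquad
 x_{k+1}=x_k+\frac{w_{k+1}-x_k}h .
\end{equation}
For $\psi=0$ this is~\eqref{eq:gmm}.

\begin{proposition}[composite objectives]\label{prop:prox}
Run~\eqref{eq:prox} with exact gradients, arbitrary delays bounded by $\tau$, and a constant history in the domain of $\psi$. If $F$ is $\mu$-strongly convex, the parameters of Theorem~\ref{thm:main} give~\eqref{eq:main-f} with $F$ in place of $f$. The parameters of Theorem~\ref{thm:convex}, with $\alpha=1/(2M^2L)$, give
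\[
 F(x_k)-F_*\le\frac{M^2\bigl(30(F(x_0)-F_*)+5LR^2\bigr)}{k^2},\qquad k\ge1 .
\]
\end{proposition}

\begin{proof}
The points $w_k$ in~\eqref{eq:prox} agree with~\eqref{eq:w} and lie in the domain of $\psi$. By optimality of the proximal step, \eqref{eq:update} holds with $g_k+\zeta_k$ in place of $g_k$, for some $\zeta_k\in\partial\psi(w_{k+1})$. Add to $G_k$ the nonnegative function
\[
 x\longmapsto\psi(x)-\psi(w_{k+1})-\ip{\zeta_k}{x-w_{k+1}} .
\]
Then~\eqref{eq:affine} holds for $F$, with slope $g_k+\zeta_k$. The added function vanishes at $w_{k+1}$, so it cannot increase $D_k(\lambda)$ for $\lambda\le1$. Lemma~\ref{lem:stale} therefore remains valid. Apart from that lemma, the proofs of~\eqref{eq:main-f}, of the first two inequalities in~\eqref{eq:cvx-bound}, and of Lemma~\ref{lem:sum} use only convexity or strong convexity. They apply to $F$ and give the stated bounds.
\end{proof}

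\section{Conclusion}
A momentum recurrence that extrapolates beyond the largest delay is accelerated under every pattern of bounded delays, with universal constants. This sharpens the rate, the threshold, and the prefactor of~\cite{GRAB26}, and it closes the logarithmic gaps to the lower bounds of~\cite{ASS20}.

Two questions remain. We do not claim that $c_\tau$ is the best rate constant attainable by delayed GMM. Our parameters also depend on the maximum delay, and we do not know whether a recurrence that uses every gradient can be accelerated at a rate governed by the average delay.

\end{document}
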